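\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\G{\mathbb G}
\newcommand\var{\mathrm{Var}}
\newcommand\cov{\mathrm{Cov}}
\newcommand\cst{\mathrm{cst}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\AC{\mathcal{AC}}
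\newcommand\AN{\mathrm{ANSJB}}
\newcommand\tmu{\widetilde\mu_n}
\newcommand\tnu{\widetilde\nu_n}
\newcommand\hmu{\widehat\mu_n}
\newcommand\hnu{\widehat\nu_n}
\newcommand\toP{\stackrel{\pr}{\longrightarrow}}
\newcommand\tod{\stackrel{d}{\longrightarrow}}

\begin{document}
\title{Blocks estimators of cluster functionals without mixing: a necessary and sufficient condition for consistency, and central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the sliding and disjoint blocks estimators of the cluster indices of a stationary, regularly varying time series are consistent for all intermediate sequences. This happens exactly when every weak limit of the exceedance point process has the exponent measure as its almost sure sample intensity. The same criterion governs the tail empirical measure. In particular, the classical Poisson cluster limit theorem implies consistency for all intermediate sequences and all admissible block lengths, with no further assumption. We also prove central limit theorems without mixing. For associated time series, the only dependence condition needed concerns the variance of the number of exceedances.
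\end{abstract}

\section{Introduction}
Let $X=\{X_j,j\in\Z\}$ be a stationary, regularly varying time series in $\R^d$, and put $p(u)=\pr(|X_0|>u)$. Its large values come in clusters, which are described by a measure $\nu^*$ on sequences. A \emph{cluster index} is the integral $\nu^*(H)$ of a shift-invariant functional $H$. With $\cE(x)=\sum_j\ind{|x_j|>1}$, standard choices are:
\begin{itemize}
\item $\ind{\cE(x)\ge1}$, for the extremal index;
\item $\ind{\cE(x)=l}$, for the cluster size distribution;
\item $\ind{\sum_j(x_j-1)_+>c}$, for the stop-loss index;
\item $\ind{\sum_jx_j>1}$ and $\ind{\sup_i\sum_{j\le i}x_j>1}$, for the large deviation and ruin indices.
\end{itemize}

A sequence of positive integers $k_n$ is \emph{intermediate} if $k_n\to\infty$ and $k_n/n\to0$. It always comes with thresholds $u_n$ such that $np(u_n)\sim k_n$. We call $(k_n,r_n)$ \emph{admissible} if, in addition, the block length $r_n$ satisfies $r_n\to\infty$ and $r_nk_n/n\to0$. With $m_n=\lfloor n/r_n\rfloor$, the sliding and disjoint blocks statistics are
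\[
\tmu(H)=\frac1{r_nk_n}\sum_{i=0}^{n-r_n}H(X_{i+1,i+r_n}/u_n),\qquad
\tnu(H)=\frac1{k_n}\sum_{b=1}^{m_n}H(X_{(b-1)r_n+1,br_n}/u_n).
\]
The estimators $\hmu(H)$ and $\hnu(H)$ use in place of $u_n$ the $(k_n+1)$-th largest of $|X_1|,\dots,|X_n|$. We write this order statistic as $\zeta_nu_n$.

The general theory of disjoint blocks is due to Drees and Rootz\'en \cite{DR}. Sliding blocks were treated by Drees and Neblung \cite{DN} and by Cissokho and Kulik \cite{CK}, who proved that the two estimators have the same Gaussian limit. These results assume $\beta$-mixing, at a rate tied to $k_n$ and $r_n$. The first open question in \cite[Section 5.3]{CK} asks for consistency under minimal conditions. For disjoint blocks, consistency is known for series with suitable $m$-dependent approximations \cite[Chapter 10]{KS}.

Our aim is to find out what the estimators actually require of the dependence structure. For consistency the answer is complete. In Section~\ref{sec:cons} we introduce a property called \emph{tail ergodicity}, and we show that it is necessary and sufficient, for the tail empirical measure (Theorem~\ref{thm:tem}) as well as for the blocks estimators (Theorem~\ref{thm:main}). The property involves only stretches of the series that contain a bounded expected number of exceedances. Three consequences follow.
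\begin{itemize}
\item The Poisson cluster limit theorem implies consistency of the blocks estimators for \emph{every} admissible $(k_n,r_n)$, and of the Hill estimator for every intermediate $k_n$.
\item Taking more order statistics never calls for weaker dependence. If the tail empirical measure is consistent for one nondecreasing intermediate sequence, it is consistent for all larger ones.
\item For strongly mixing series, with no rate assumed, consistency of the blocks statistics for all admissible sequences is equivalent to equality of the extremal index and the candidate extremal index.
\end{itemize}

Section~\ref{sec:clt} deals with asymptotic normality. The Poisson cluster limit and finiteness of the limiting variance already give the central limit theorem of \cite{CK} for all $k_n$ that grow slowly enough (Theorem~\ref{thm:slow}). For a prescribed $k_n$, a covariance condition can replace mixing (Theorem~\ref{thm:clt}). For associated series and functionals of the exceedance times, this condition and the anticlustering condition both follow from convergence of the variance of the number of exceedances, which is also necessary in a precise sense (Theorem~\ref{thm:assoc}). The examples include a deterministic series and a series with long memory.

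Section~\ref{sec:prel} collects known facts, Section~\ref{sec:comments} discusses earlier work, and Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
For $x\in(\R^d)^\Z$ we write $x_{i,j}=(x_i,\dots,x_j)$, $x^*_{i,j}=\max_{i\le l\le j}|x_l|$ and $x^*=\sup_l|x_l|$. The space $\ell_0$ of sequences tending to zero at both ends carries the norm $x^*$. Finite vectors are padded with zeros. For a functional $H$ we put $H_s(x)=H(x/s)$ and $\|H\|=\sup|H|$. The map $T_\eta$ replaces by zero all coordinates of norm at most $\eta$. Finally,
\[
p_n=p(u_n),\qquad C_n(v)=\sum_{t=1}^n\ind{|X_t|>v}.
\]

\subsection{Tail process and cluster measure}
Let $\alpha$ be the tail index. Let $\cC_h$ be the class of bounded continuous functions on $(\R^d)^{h+1}$ that vanish near zero. The exponent measure $\nu_h$ is given by $\E f(X_{0,h}/u)/p(u)\to\nu_h(f)$ as $u\to\infty$, for $f\in\cC_h$. The tail process $Y$ is the finite-dimensional limit of $X/u$ given $|X_0|>u$ \cite{BS}. Put
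\[
\Theta=Y/|Y_0|,\qquad\chi(j)=\pr(|Y_j|>1),\qquad\sigma^2=\sum_{j\in\Z}\chi(j)\in[1,\infty].
\]
Whenever $\nu^*$ or the blocks estimators appear, we assume that $Y\in\ell_0$ almost surely. Then the candidate extremal index $\vartheta=\pr(Y^*_{1,\infty}\le1)=\pr(Y^*_{-\infty,-1}\le1)$ is positive, and the cluster measure is
\[
\nu^*(H)=\int_0^\infty\E\big[H(z\Theta)\ind{\Theta^*_{-\infty,-1}<1,\ \Theta^*_{1,\infty}\le1}\big]\alpha z^{-\alpha-1}\,dz.
\]
It satisfies $\nu^*(H_s)=s^{-\alpha}\nu^*(H)$, $\nu^*(x^*>1)=\vartheta$, $\nu^*(\cE)=1$, $\nu^*(\cE^2)=\sigma^2$ and
\begin{equation}\label{eq:shift}
\nu_h(f)=\nu^*(H^f),\qquad\text{where }H^f(x)=\sum_{j\in\Z}f(x_{j,j+h}),\quad f\in\cC_h.
\end{equation}
See \cite{PS} and \cite[Chapter 5]{KS}. We say that $X$ has extremal index $\theta$ if $\pr(X^*_{1,\lfloor T/p(u)\rfloor}\le u)\to e^{-\theta T}$ as $u\to\infty$, for all $T>0$.

\subsection{Classes of functions}
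\begin{itemize}
\item $\cA$ consists of the bounded, measurable, shift-invariant functionals on $\ell_0$ that are $\nu^*$-almost everywhere continuous and vanish on $\{x^*\le\epsilon\}$ for some $\epsilon>0$.
\item $\cB$ consists of the functionals $\ind{K>1}$, where $K$ is shift-invariant, $K(0)=0$, $|K(x)-K(y)|\le L_K\sum_j|x_j-y_j|$ and $\nu^*(K=1)=0$.
\item $H\in\cA$ is a \emph{pattern functional} if it depends only on $(\ind{|x_j|>1})_{j\in\Z}$.
\item $H$ is \emph{monotone} if $s\mapsto H_s(x)$ is nonincreasing for every $x$.
\end{itemize}

\subsection{Convergence of cluster measure}
We use the following conditions from \cite{CK}, each required for all $a,b>0$:
\begin{align}
&\lim_{l\to\infty}\limsup_{n\to\infty}\pr\Big(\max_{l\le|j|\le r_n}|X_j|>au_n\Bigm||X_0|>bu_n\Big)=0,\tag{$\AC$}\\
&\lim_{l\to\infty}\limsup_{n\to\infty}\frac1{p_n}\sum_{j=l}^{r_n}\pr(|X_0|>au_n,|X_j|>bu_n)=0,\tag{$\cS$}\\
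&\lim_{\rho\to0}\limsup_{n\to\infty}\frac1{r_np_n}\pr\Big(\sum_{j=1}^{r_n}|X_j|\ind{|X_j|\le\rho u_n}>au_n\Big)=0.\tag{$\AN$}
\end{align}
Condition $\cS$ implies $\AC$ and $\sigma^2<\infty$. By a diagonal argument, $Y\in\ell_0$ implies $\AC$ whenever $r_n\to\infty$ slowly enough. If $u_n,r_n\to\infty$ and $\AC$ holds, then
\begin{equation}\label{eq:cluster}
\nu_n^*(H):=\frac{\E H(X_{1,r_n}/u_n)}{r_np_n}\longrightarrow\nu^*(H),\qquad H\in\cA.
\end{equation}
If $\AN$ also holds, then $\nu^*(\sum_j|x_j|>c)<\infty$ for all $c>0$. For these two facts see \cite[Proposition 3.4 and Lemma 3.8]{CK}, \cite{BPS} and \cite[Chapter 6]{KS}.

\section{Consistency}\label{sec:cons}
\subsection{Tail ergodicity}
For $h\ge0$, consider on $\R\times((\R^d)^{h+1}\setminus\{0\})$ the point processes
\[
N_u^h=\sum_{t\in\Z}\delta_{(tp(u),\,X_{t,t+h}/u)}.
\]
We use the vague topology whose test functions are bounded and continuous, with support bounded in time and separated from zero in space. As $u\to\infty$, the mean measures converge to $\mathrm{Leb}\otimes\nu_h$, so the family is relatively compact in distribution \cite[Chapter 4]{Ka}. A weak limit $N$ along some $u_j\to\infty$ will be called a \emph{tangent process of order $h$}.

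Every tangent process is stationary in time, since $N_u^h$ is invariant in law under the shift by $p(u)\to0$. By Fatou's lemma its mean measure is at most $\mathrm{Leb}\otimes\nu_h$. Birkhoff's theorem therefore defines the \emph{sample intensity}
\[
\overline N(f)=\lim_{T\to\infty}T^{-1}N(\mathbf 1_{(0,T]}\otimes f),\qquad f\in\cC_h.
\]

\begin{definition}
Condition $\cT_h$ holds if $\overline N(f)=\nu_h(f)$ almost surely, for every tangent process $N$ of order $h$ and every $f\in\cC_h$. The series is \emph{tail ergodic} if $\cT_h$ holds for all $h\ge0$.
\end{definition}
The processes $N_u^h$ need not converge, and the tangent processes need not be Poisson or ergodic. The condition can fail in two ways: $\overline N$ can be random, or its mean can be too small.

\subsection{Main results}
The first theorem concerns the convergence
\begin{equation}\label{eq:tem}
\frac1{k_n}\sum_{t=1}^nf(X_{t,t+h}/u_n)\toP\nu_h(f)\qquad\text{for all }f\in\cC_h.
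\end{equation}

\begin{theorem}\label{thm:tem}
Let $X$ be stationary and regularly varying, and fix $h\ge0$.
\begin{enumerate}[(a)]
\item The convergence \eqref{eq:tem} holds for every intermediate sequence if and only if $\cT_h$ holds.
\item If \eqref{eq:tem} holds for one nondecreasing intermediate sequence $k_n$, then it holds for every intermediate sequence $k_n'$ with $\liminf k_n'/k_n>0$.
\end{enumerate}
\end{theorem}
For $h=0$, \eqref{eq:tem} implies $\zeta_n\toP1$ and consistency of the Hill estimator \cite{RS95}, \cite[Theorem 4.2]{Re}. Both therefore hold for all intermediate sequences under $\cT_0$. The next theorem answers the question of \cite{CK}.

\begin{theorem}\label{thm:main}
Let $X$ be stationary and regularly varying, with $Y\in\ell_0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is tail ergodic.
\item For all admissible $(k_n,r_n)$ satisfying $\AC$ and all $H\in\cA$, $\tmu(H)\toP\nu^*(H)$.
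\item For all admissible $(k_n,r_n)$ satisfying $\AC$ and all $H\in\cA$, $\hmu(H)\toP\nu^*(H)$ and $\zeta_n\toP1$.
\end{enumerate}
The same is true with $\tnu,\hnu$ in place of $\tmu,\hmu$. Under (i), the convergences extend to $H\in\cB$ for those sequences that also satisfy $\AN$.
\end{theorem}

We now let the block length be arbitrary. Recall the classical Poisson cluster limit \cite{DH,DM,BS}.

\begin{definition}
Let $np(a_n)\to1$, and let $\sum_i\delta_{x^{(i)}}$ be a Poisson process with mean measure $\nu^*$. Condition $\cP$ holds if, for every $h\ge0$,
\[
\sum_{t=1}^n\delta_{X_{t,t+h}/a_n}\tod\sum_i\sum_{j\in\Z}\delta_{x^{(i)}_{j,j+h}}\qquad\text{on }(\R^d)^{h+1}\setminus\{0\}.
\]
\end{definition}

\begin{theorem}\label{thm:all}
Let $X$ be stationary and regularly varying, with $Y\in\ell_0$. Consider the property
\begin{equation}\label{eq:all}
\tmu(H)\toP\nu^*(H)\quad\text{for all admissible $(k_n,r_n)$ and all $H\in\cA$.}
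\end{equation}
\begin{enumerate}[(a)]
\item \eqref{eq:all} holds if and only if $X$ is tail ergodic and $\AC$ holds for all admissible sequences. In that case $\tnu(H)$, $\hmu(H)$ and $\hnu(H)$ are also consistent for all admissible sequences.
\item Condition $\cP$ implies \eqref{eq:all}.
\item If $X$ is strongly mixing, then \eqref{eq:all} holds if and only if $X$ has extremal index $\vartheta$.
\end{enumerate}
\end{theorem}

\subsection{Examples}
\begin{example}[Poisson cluster limits]
Condition $\cP$ is known for mixing series under anticlustering, including GARCH models \cite{DM,BS}. It is also known for linear processes with regularly varying innovations, including long memory ones \cite{BPS,KS}. For all of these, Theorem~\ref{thm:all} gives consistency with no relation between $k_n$, $r_n$ and the strength of the dependence.
\end{example}

\begin{example}[Stable processes]
A stationary symmetric $\alpha$-stable sequence, $\alpha<2$, is the sum of independent dissipative and conservative parts. The exceedances of the first part have a Poisson cluster limit with full intensity \cite{RSa}. The maximum of the second over $n$ steps is $o_\pr(n^{1/\alpha})$ \cite{Sa}. The conservative part thus contributes to $\nu_0$ but not to the tangent processes. So the tail empirical measure is consistent for all intermediate sequences if and only if the process is dissipative.
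\end{example}

\begin{example}[Gaussian subordination]
Transform a stationary Gaussian sequence monotonically to Pareto margins, and suppose that its correlations satisfy $\rho_j\log j\to\gamma<\infty$. The exceedance process has a Poisson limit if $\gamma=0$, and a mixed Poisson limit with nondegenerate intensity if $\gamma>0$ \cite[Chapters 5 and 6]{LLR}. Hence $\cT_0$ holds if and only if $\gamma=0$.
\end{example}

\begin{example}[Fast mixing is not enough]\label{ex:smith}
This construction follows an idea of Smith \cite{Sm}. Let $Z_t$ be i.i.d.\ with $\pr(Z_t>z)=1/z$ for $z\ge1$, and put $\ell_t=\lceil\log Z_t\rceil$. Place $Z_t$ at time $t$. Independently, with probability $1/\ell_t$, also place it at times $t+\ell_t,t+2\ell_t,\dots,t+\ell_t^2$. Let $X_t$ be the largest value placed at time $t$.

The expected number of values above $u$ placed at time $0$ is $2/u$, so $p(u)\sim2/u$. Copies of a large value are far apart, so $Y_j=0$ for $j\ne0$. The series is $\beta$-mixing, with $\beta_j\le\sum_{i\ge j}\pr(\ell_0^2\ge i)\le\sum_{i\ge j}e^{1-\sqrt i}$.

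The expected number of values above $su_n$ having a copy in $[1,n]$ is $O(k_n/\log u_n)+o(1)$. If $k_n=o(\log n)$, the sample therefore contains no such copy with probability tending to one. Then $C_n(su_n)/k_n\toP1/(2s)$ and $\zeta_n\toP1/2$, so $\cT_0$ fails.
\end{example}

\section{Central limit theorems for blocks estimators}\label{sec:clt}
Let $\G$ be the centred Gaussian process on $L^2(\nu^*)$ with covariance $\nu^*(HH')$. The conclusion of \cite[Theorem 4.3]{CK} is
\begin{equation}\label{eq:clt}
\sqrt{k_n}\{\hmu(H)-\nu^*(H)\}\tod\G(H-\nu^*(H)\cE).
\end{equation}
For the extremal index the limiting variance is $\vartheta^2\sigma^2-\vartheta$.

\subsection{Slowly growing intermediate sequences}
\begin{theorem}\label{thm:slow}
Assume $\cP$ and $\sigma^2<\infty$. Let $H\in\cA$ be monotone, and let $r_n\to\infty$ with $r_n/n\to0$. There exists $\kappa_n\to\infty$ such that \eqref{eq:clt} holds, for both $\hmu$ and $\hnu$, whenever $k_n\to\infty$ and $k_n\le\kappa_n$.
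\end{theorem}
The theorem assumes neither mixing, nor $\cS$, nor a bias condition. The bound $\kappa_n$ is not explicit. Some such bound is to be expected, since regular variation alone allows the bias to decay arbitrarily slowly.

\subsection{Weak dependence assumptions}
Now fix admissible $(k_n,r_n)$ and a functional $H$. Put $s_n(x)=\max(1+x/\sqrt{k_n},1/2)$ and $J_b=\{(b-1)r_n+1,\dots,br_n\}$. Let $V_b(s)$ be the vector whose entries are $\cE_s(X_{J_b}/u_n)$ and the numbers $H_s(X_I/u_n)$, where $I$ ranges over the subintervals of $J_b$. We equip these vectors with the maximum norm. Define
\[
\gamma_{n,b}(s,t)=\sup\big|\cov\big(F(V_1(s),\dots,V_b(s)),\,F'(V_{b+1}(t))\big)\big|,
\]
where $F,F'$ range over the real functions with $|F(v)-F(w)|\le\sum_{a\le b}\|v_a-w_a\|$ and $|F'(v)-F'(w)|\le\|v-w\|$.

\begin{definition}
Condition $\cW$ holds if $\sum_{b=1}^{m_n-1}\gamma_{n,b}(s_n(x),s_n(y))=o(k_n)$ for all $x,y\in\R$.
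\end{definition}

To centre at $\nu^*(H)$ we need a local form of the bias assumptions of \cite{CK}: for all $x\in\R$, with $s=s_n(x)$,
\begin{equation}\label{eq:bias}
\begin{aligned}
np(su_n)&=k_n-\alpha x\sqrt{k_n}+o(\sqrt{k_n}),\\
(n/r_n)\,\E H_s(X_{1,r_n}/u_n)&=\nu^*(H)(k_n-\alpha x\sqrt{k_n})+o(\sqrt{k_n}).
\end{aligned}
\end{equation}

\subsection{Prescribed intermediate sequences}
\begin{theorem}\label{thm:clt}
Let $(k_n,r_n)$ be admissible. Let $H\in\cA$, or let $H\in\cB$ and assume $\AN$. If $\cS$ and $\cW$ hold, then
\[
k_n\var(\tmu(H)-\tnu(H))\to0,\qquad\sqrt{k_n}\{\tmu(H)-\E\tmu(H)\}\tod\G(H).
\]
If moreover $H$ is monotone and \eqref{eq:bias} holds, then \eqref{eq:clt} holds and $\sqrt{k_n}\{\hmu(H)-\hnu(H)\}\toP0$.
\end{theorem}

The proofs of Theorems~\ref{thm:slow} and~\ref{thm:clt} give expansions that are linear in $H$. They therefore apply to finite linear combinations of monotone functionals, such as $\ind{\cE=l}=\ind{\cE\ge l}-\ind{\cE\ge l+1}$. In Theorem~\ref{thm:clt} one then includes all the terms in $V_b$ and assumes \eqref{eq:bias} for each.

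Random variables are \emph{associated} if any two bounded, coordinatewise nondecreasing functions of finitely many of them have nonnegative covariance. Nondecreasing functions of independent variables are associated \cite{EPW}. So $\{|X_t|\}$ is associated for linear processes with nonnegative coefficients and innovations, and for GARCH and ARCH($\infty$) processes. Max-stable processes are associated as well \cite{MO}. Consider the condition
\begin{equation}\tag{$\cV$}
\frac{\var(C_n(v_n))}{np(v_n)}\to\sigma^2<\infty\quad\text{whenever $v_n/u_n$ converges in $(0,\infty)$.}
\end{equation}

\begin{theorem}\label{thm:assoc}
Let $\{|X_t|\}$ be associated, with $\sigma^2<\infty$.
\begin{enumerate}[(a)]
\item Assume $\cV$. Then $\cS$ and $\cW$ hold for every admissible block length and every pattern functional, so Theorem~\ref{thm:clt} applies. Moreover $(C_n(u_n)-np_n)/\sqrt{k_n}\tod N(0,\sigma^2)$, with convergence of the first two absolute moments.
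\item Conversely, suppose that $\E|C_n(u_n)-np_n|/\sqrt{k_n}\to\sigma\sqrt{2/\pi}$ for all intermediate $k_n$ and corresponding $u_n$. Then $\cV$ holds for all of them.
\end{enumerate}
\end{theorem}

Condition $\cW$ also follows from strong mixing or from a coupling.

\begin{proposition}\label{prop:W}
Let $(k_n,r_n)$ be admissible and assume $\cS$. Then $\cW$ holds in each of the following cases.
\begin{enumerate}[(a)]
\item $H$ is as in Theorem~\ref{thm:clt}, and the strong mixing coefficients $\mathfrak a_j$ of $X$ satisfy $r_n\sum_{i\ge1}\mathfrak a_{ir_n}=o(p_n)$.
\item $H$ is a pattern functional, $X_t=g(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d.\ $\varepsilon_t$, and $\sum_{j>r_n}\delta_j=o(p_n)$. Here $\delta_j=\sup_v\pr(\ind{|X_j|>v}\ne\ind{|X_j'|>v})$, and $X'$ is obtained by resampling all $\varepsilon_t$ with $t\le0$.
\end{enumerate}
\end{proposition}

\subsection{Examples}
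\begin{example}[Max-stable processes]\label{ex:maxstable}
Let $X$ be max-stable with $\pr(X_0\le v)=e^{-w}$, where $w=v^{-\alpha}$. Then
\[
0\le\cov(\ind{X_0>v},\ind{X_j>v})=e^{-2w}(e^{\chi(j)w}-1)\le\chi(j)p(v).
\]
By dominated convergence, $\cV$ holds for all intermediate sequences as soon as $\sigma^2<\infty$. This is just the requirement that the limiting variance be finite.
\end{example}

\begin{example}[A deterministic series]
Let $U_t=\sum_{j\ge1}2^{-j}\varepsilon_{t+j}$, with fair i.i.d.\ binary digits, and let $X_t=U_t^{-1/\alpha}$. Then $U_{t+1}=2U_t\bmod1$, so $X$ is not strongly mixing. It is associated, with $\chi(j)=2^{-|j|}$, $\vartheta=1/2$ and $\sigma^2=3$. Counting dyadic intervals gives $\pr(U_0<p,U_j<p)\le p^2+2^{-j}p$, so $\cV$ always holds.

For $p<1/2$, the event $\{\min_{1\le t\le r}U_t<p\}$ is the union of $\{U_1<p\}$ and the events $\{U_t<p,\ \varepsilon_t=1\}$, $2\le t\le r$. Any two of these intersect with probability at most $p^2$, so the union has probability $rp\{1/2+O(1/r+rp)\}$. Take $u_n=(n/k_n)^{1/\alpha}$. Then \eqref{eq:bias} holds for $H=\ind{x^*>1}$ if $\sqrt{k_n}(1/r_n+r_nk_n/n)\to0$. In this range both estimators of the extremal index are asymptotically normal, with variance $1/4$.
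\end{example}

\begin{example}[Long memory]
Let $X_t=A_tZ_t$, where $Z$ is max-stable as in Example~\ref{ex:maxstable}, with summable coefficients $\chi_Z(j)$. Let $A$ be stationary, associated and independent of $Z$, with values in a compact subset of $(0,\infty)$. Then $X$ is associated. With $w=v^{-\alpha}$,
\[
\var(C_n(v))=\E\var(C_n(v)\mid A)+\var\Big(\sum_{t=1}^n(1-e^{-wA_t^\alpha})\Big).
\]
The conditional covariances at lag $j$ are at most $\cst\,\chi_Z(j)w$, so the first term is asymptotic to $\sigma^2np(v)$. The function $a\mapsto1-e^{-wa}$ has derivative $w(1+O(w))$ on compact sets. By association, the second term is $(1+o(1))w^2\var(\sum_{t\le n}A_t^\alpha)$. Hence $\cV$ holds if and only if
\[
k_n\var\Big(n^{-1}\sum_{t=1}^nA_t^\alpha\Big)\to0.
\]
If this variance is of order $n^{-D}$, the range is exactly $k_n=o(n^D)$. For i.i.d.\ noise, this type of boundary was found for the tail empirical process in \cite{KS11}.
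\end{example}

\section{Comments and extensions}\label{sec:comments}
\subsection{Existing results}
\paragraph{Consistency.}
For i.i.d.\ data, Poisson convergence and consistency of the tail empirical measure are both equivalent to regular variation \cite{Re}. For dependent data, sufficient conditions for consistency are given in \cite{Hs,RS95,RS98,Hi,MW,KS}. They rest on blocking, mixingale conditions or $m$-dependent approximation at the intermediate level, and are checked separately from point process convergence. We are not aware of an earlier necessary and sufficient condition. Theorem~\ref{thm:tem} shows that the separate check is never needed. Loss of mass in the limiting point process, as in Example~\ref{ex:smith}, was observed in \cite{Sm} and, for dynamical systems, in \cite{AFF}.

\paragraph{Asymptotic normality.}
Within the mixing framework, Chen and Kulik \cite{ChK} refine the comparison of the two blocks statistics. Doukhan and G\'omez \cite{DG} treat disjoint blocks under weak dependence conditions in place of mixing. Tail adversarial stability \cite{BZ} is a coupling condition used for other tail statistics. Scheffel, Oesting and Stupfler \cite{SOS} obtain the limits of the empirical extremogram of long memory linear processes, at rates governed by the memory.

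\paragraph{Methods.}
The subadditivity in \eqref{eq:sub} is familiar from proofs of the mean ergodic theorem. Here it is applied uniformly in the threshold, after a change of time scale. The telescoping of cluster functionals appears in \cite{Se}. The factorization of characteristic functions is Newman's method \cite{Ne}, and $\cW$ is a rare-event version of the Lipschitz covariance conditions in \cite{DL,BuS}. The comparison in the proof of Theorem~\ref{thm:assoc}(b) is from \cite{DDR}. The treatment of the random threshold follows the idea of Ghosh \cite{Gh}.

\subsection{Open questions}
\begin{itemize}
\item Our criterion for consistency is exact, but for general series $\cW$ is only sufficient for asymptotic normality. For polynomial mixing rates, Proposition~\ref{prop:W}(a) and the assumptions of \cite{CK} are not comparable. Is there an exact criterion beyond the associated case?
\item Does Theorem~\ref{thm:assoc}(a) extend to all monotone functionals, such as the one defining the ruin index?
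\item Which additional condition makes the convergence in Theorem~\ref{thm:tem} uniform over $k_n$, as data-driven thresholds would require?
\end{itemize}

\section{Proofs}\label{sec:proofs}
We often drop the index $n$ from $r_n,u_n,p_n,k_n,m_n$. We use repeatedly the identity
\begin{equation}\label{eq:onesided}
\E|W-w|=2\E(w-W)_++\E W-w.
\end{equation}
If $W_n\ge0$ and $\E W_n\to w$, it shows that $W_n\to w$ in $L^1$ as soon as $\pr(W_n<w-\delta)\to0$ for all $\delta>0$.

\subsection{Approximation of cluster functionals}
In this subsection we assume $\AC$, $u,r\to\infty$, $r/n\to0$, $rp\to0$ and $k\sim np$. The sequence $k$ is allowed to be constant. We call $G\in\cA$ \emph{truncated at $\eta$} if it is continuous and $G=G\circ T_\eta$.

\begin{lemma}\label{lem:A}
Let $H\in\cA$, or let $H\in\cB$ and assume $\AN$. For every $\delta>0$ there exist $\eta\in(0,1/2]$, a functional $G$ truncated at $\eta$, and a bounded shift-invariant $R\ge0$ such that
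\[
|H_s-G|\le R\ \text{ for }|s-1|\le\eta,\qquad\nu^*(R)\le\delta,\qquad\limsup_{n\to\infty}\max_{i\le r}\frac{\E R(X_{1,i}/u)}{rp}\le\delta.
\]
If $H\in\cA$, then $R\in\cA$.
\end{lemma}
\begin{proof}
For nonnegative $R\in\cA$ the third bound follows from the second. Indeed, along bounded $i=i_n$ the ratio tends to zero, and along $i_n\to\infty$ we can apply \eqref{eq:cluster} with block length $i_n$.

Let $H\in\cA$ vanish on $\{x^*\le\epsilon\}$. For $L\ge2\|H\|/\epsilon$ put
\[
H^+(x)=\sup_y\{H(y)-L(x-y)^*\},\qquad H^-(x)=\inf_y\{H(y)+L(x-y)^*\}.
\]
These functionals are shift-invariant, $L$-Lipschitz and bounded by $\|H\|$. They vanish on $\{x^*\le\epsilon/2\}$ and satisfy $H^-\le H\le H^+$. As $L\to\infty$, both converge to $H$ at its continuity points, so $\nu^*(H^+-H^-)\to0$. Let $\tau_\eta(x)_j=x_j(1-\eta/|x_j|)_+$, and put
\[
G=H^-\circ\tau_\eta,\qquad R=H^+-H^-+\{\min(2L\eta x^*,2\|H\|)+L\eta\}\ind{x^*>\epsilon/4}.
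\]
Then $G$ is truncated at $\eta$, $R\in\cA$, and $|H_s-G|\le R$ for $|s-1|\le\eta$. Taking $L$ large and then $\eta$ small gives $\nu^*(R)\le\delta$.

Now let $H=\ind{K>1}\in\cB$. For $a\in(0,1/2)$ choose continuous functions $\psi^\pm$ with
\[
\mathbf 1_{(1+2a,\infty)}\le\psi^-\le\mathbf 1_{(1+a,\infty)},\qquad\mathbf 1_{(1-a,\infty)}\le\psi^+\le\mathbf 1_{(1-2a,\infty)}.
\]
Put $B^\pm=\psi^\pm\circ K\circ T_\rho\in\cA$ and $Q(x)=\ind{2L_K\sum_j|x_j|\ind{|x_j|\le2\rho}>a}$. For $s\in[1/2,2]$,
\[
B_s^--Q\le H_s\le B_s^++Q.
\]
Since $\nu^*(\sum_j|x_j|>c)<\infty$ for all $c>0$, dominated convergence gives, as $\rho\to0$, both $\nu^*(Q)\to0$ and $\limsup\nu^*(B^+-B^-)\le\nu^*(|K-1|\le2a)$. The last quantity tends to zero with $a$. Also $Q(x_{1,i})\le Q(x_{1,r})$, and $\limsup_n\nu_n^*(Q)\to0$ as $\rho\to0$ by $\AN$.

Apply the first part to $B^\pm$, obtaining $G^\pm$ and $R^\pm$. Then $G=G^-$ and $R=B^+-B^-+2R^++R^-+Q$ have the required properties when $a$, $\rho$ and $\nu^*(R^\pm)$ are chosen small, in this order.
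\end{proof}

\begin{lemma}\label{lem:B}
Let $G$ be truncated at $\eta$, and put $f_h(x_{0,h})=G(x_{0,h})-G(x_{1,h})$. Then $f_h\in\cC_h$, and $H^{f_h}\to G$ in $L^1(\nu^*)$ as $h\to\infty$. Moreover,
\[
\lim_{h\to\infty}\limsup_{n\to\infty}\E\Big|\tmu(G)-\frac1k\sum_{t=1}^nf_h(X_{t,t+h}/u)\Big|=0,
\]
and the same holds for $\tnu(G)$.
\end{lemma}
\begin{proof}
The function $f_h$ vanishes when $|x_0|\le\eta$, so $|H^{f_h}|\le2\|G\|\cE_\eta\in L^1(\nu^*)$. Once $h$ exceeds the diameter of $\{j:|x_j|>\eta\}$, the sum $H^{f_h}(x)$ telescopes to $G(x)$. This proves the first claims.

Next, $G(x_{1,r})=\sum_{t=1}^r\{G(x_{t,r})-G(x_{t+1,r})\}$. The $t$-th term equals $f_h(x_{t,t+h})$, unless $|x_t|>\eta$ and either $t>r-h$ or $x^*_{t+h+1,r}>\eta$. Hence
\[
\E\Big|G(X_{1,r}/u)-\sum_{t=1}^rf_h(X_{t,t+h}/u)\Big|\le4\|G\|\big\{hp(\eta u)+r\pr(|X_0|>\eta u,X^*_{h+1,r}>\eta u)\big\}.
\]
Sum this bound over the blocks and use $\AC$. In both statistics, all but at most $2r$ of the indices $t\le n$ receive weight exactly $1/k$. The remaining ones contribute $O(r/n)$ in $L^1$.
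\end{proof}

We also need a bound in the opposite direction. Let $0\le f\in\cC_h$ vanish when $x^*_{0,h}\le\epsilon$. Then $H^f\wedge M\in\cA$ for every $M>0$, and
\begin{equation}\label{eq:reverse}
H^f(x_{1,r})\le\sum_{t=1}^{r-h}f(x_{t,t+h})+2h\|f\|\ind{\max(x^*_{1,h},x^*_{r-h+1,r})>\epsilon}.
\end{equation}
For $x=X/u$ the last term has expectation $O(p)=o(rp)$.

\subsection{Proof of Theorem \ref{thm:tem}}
It is enough to consider $f\ge0$. Put
\[
D_f(u,l)=\E\Big|\frac1{lp(u)}\sum_{t=1}^lf(X_{t,t+h}/u)-\nu_h(f)\Big|.
\]
By \eqref{eq:onesided}, the convergence in \eqref{eq:tem} is equivalent to $D_f(u_n,n)\to0$. Split $\{1,\dots,n\}$ into intervals of length $l$ and a remainder. Stationarity and the triangle inequality give, for all large $u$ and all $l\le n$,
\begin{equation}\label{eq:sub}
D_f(u,n)\le D_f(u,l)+c_f\,l/n,
\end{equation}
where $c_f$ depends on neither $u$, $l$ nor $n$.

\paragraph{Sufficiency in (a).}
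Assume $\cT_h$. Any subsequence has a further subsequence along which $N_{u_n}^h$ converges to a tangent process $N$. Put $W_T=N(\mathbf 1_{(0,T]}\otimes f)$ and $l_n=\lfloor T/p_n\rfloor$. Almost surely $N$ has no point at time $0$ or $T$, so $\sum_{t\le l_n}f(X_{t,t+h}/u_n)\tod W_T$. The expectations of these sums converge to $T\nu_h(f)$. The function $w\mapsto(\nu_h(f)-w)_+$ is bounded and continuous on $[0,\infty)$, so \eqref{eq:onesided} gives
\[
D_f(u_n,l_n)\to2\E(\nu_h(f)-W_T/T)_+.
\]
Since $l_n/n\sim T/k_n\to0$, \eqref{eq:sub} shows that $\limsup D_f(u_n,n)$ along the subsequence is at most this limit. By $\cT_h$ and bounded convergence, the limit tends to zero as $T\to\infty$. Hence $D_f(u_n,n)\to0$.

\paragraph{Necessity in (a).}
Suppose that $N^h_{v_j}\tod N$ with $v_j\to\infty$, and that $\pr(|\overline N(f)-\nu_h(f)|>2\delta)>2\delta$ for some $\delta>0$. For all large integers $T$ we have $\pr(|W_T/T-\nu_h(f)|>\delta)>\delta$. By the portmanteau theorem the same is true of $N^h_{v_j}$ for $j=j(T)$ large enough. We may arrange that $j(T)$ and $n_T=\lfloor T/p(v_{j(T)})\rfloor$ increase strictly. For $n_T\le n<n_{T+1}$ put $u_n=v_{j(T)}$ and $k_n=\lfloor np(u_n)\rfloor$. This sequence is intermediate, and \eqref{eq:tem} fails along $n_T$.

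\paragraph{Part (b).}
Let $u_n'$ correspond to $k_n'$. Fix $\lambda$ with $\lambda\liminf k_n'/k_n>1$, and let $l=l_n$ be the smallest integer such that $k_l/l\le\lambda k_n'/n$. Then $l\to\infty$, and $l\le n$ for large $n$. By minimality and monotonicity,
\[
\frac{k_l}l\ge\frac{k_{l-1}}l>\frac{l-1}l\cdot\frac{\lambda k_n'}n.
\]
Thus $k_l/l\sim\lambda k_n'/n$. It follows that $p(u_l)\sim\lambda p(u_n')$ and $u_l/u_n'\to c:=\lambda^{-1/\alpha}$.

Put $g(x)=f(cx)$, so that $\nu_h(g)=\nu_h(f)/\lambda$. Continuity of $f$ and regular variation give $\E|f(X_{0,h}/u_n')-g(X_{0,h}/u_l)|=o(p(u_l))$. Therefore
\[
D_f(u_n',l)\le\lambda D_g(u_l,l)+o(1)\to0.
\]
Finally, $l/n\sim k_l/(\lambda k_n')\le k_n/(\lambda k_n')$. By \eqref{eq:sub}, $\limsup D_f(u_n',n)\le c_f\lambda^{-1}\limsup k_n/k_n'$. Let $\lambda\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The argument is written for sliding blocks and applies without change to disjoint blocks.

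\paragraph{(i) implies (ii) and (iii).}
Theorem~\ref{thm:tem} with $h=0$ gives $C_n(su)/k\toP s^{-\alpha}$ for all $s>0$, and so $\zeta_n\toP1$. Let $G$ be truncated. Theorem~\ref{thm:tem}, Lemma~\ref{lem:B} and \eqref{eq:shift} give $\tmu(G)\toP\nu^*(G)$.

For $H\in\cA$, or $H\in\cB$ under $\AN$, take $\eta,G,R$ from Lemma~\ref{lem:A}. On the event $|\zeta_n-1|\le\eta$, both $\tmu(H)$ and $\hmu(H)=\tmu(H_{\zeta_n})$ lie within $\tmu(R)$ of $\tmu(G)$. Also $\limsup\E\tmu(R)\le\delta$ and $|\nu^*(H)-\nu^*(G)|\le\delta$. Since $\delta$ is arbitrary, both statistics converge to $\nu^*(H)$.

\paragraph{(iii) implies (ii).}
We have $\tmu(H)=\hmu(H_{1/\zeta_n})$. Hence $|\tmu(H)-\hmu(G)|\le\hmu(R)$ with probability tending to one. As $G,R\in\cA$, we can apply (iii) to both and let $\delta\to0$.

\paragraph{(ii) implies (i).}
Let $k_n$ be intermediate and $0\le f\in\cC_h$. Choose $r_n\to\infty$ so slowly that $(k_n,r_n)$ is admissible and $\AC$ holds. By \eqref{eq:reverse},
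\[
\frac1k\sum_{t=1}^nf(X_{t,t+h}/u)\ge\tmu(H^f\wedge M)-o_\pr(1)\toP\nu^*(H^f\wedge M).
\]
By \eqref{eq:shift}, the limit increases to $\nu_h(f)$ as $M\to\infty$. The expectation of the left side tends to $\nu_h(f)$, so \eqref{eq:onesided} yields \eqref{eq:tem}. Theorem~\ref{thm:tem} now gives $\cT_h$. \qed

\subsection{Proof of Theorem \ref{thm:all}}
Put $\theta(u,r)=\pr(X^*_{1,r}>u)/(rp(u))$, and consider the property
\begin{equation}\label{eq:A}
\theta(u,r)\to\vartheta\qquad\text{as }u\to\infty,\ r\to\infty,\ rp(u)\to0.
\end{equation}

\begin{lemma}\label{lem:scales}
Property \eqref{eq:A} holds if and only if $\AC$ holds for all $u_n,r_n\to\infty$ with $r_np_n\to0$. It holds if $X$ has extremal index $\vartheta$. For strongly mixing $X$, it implies that $X$ has extremal index $\vartheta$.
\end{lemma}
\begin{proof}
Let $q_j(u)=\pr(X^*_{1,j}\le u\mid|X_0|>u)$, with $q_0(u)=1$. Decomposing by the last exceedance gives $\theta(u,r)=r^{-1}\sum_{j=0}^{r-1}q_j(u)$. Thus $\theta(u,r)$ is nonincreasing in $r$. As $u\to\infty$, $q_j(u)\to q_j:=\pr(Y^*_{1,j}\le1)$, and $q_j\downarrow\vartheta$. In particular,
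\begin{equation}\label{eq:upper}
\limsup_{u,r\to\infty}\theta(u,r)\le\vartheta.
\end{equation}

By \eqref{eq:cluster}, anticlustering implies \eqref{eq:A}. Conversely, assume \eqref{eq:A}. From $2\theta(u,2r)\le\theta(u,r)+q_r(u)$ we get $\liminf q_r(u)\ge\vartheta$ in the same regime.

Let $1\le i<l$, and suppose that $|X_0|>u$ and $X^*_{l,r}>u$. Then either $X^*_{i,l-1}>u$, or the last exceedance in $[0,l-1]$ occurs at one of the times $0,\dots,i-1$. In the second case, that exceedance is followed by no exceedance for $l-i$ steps, and by at least one within $r$ steps. Hence
\[
\limsup\pr(X^*_{l,r}>u\mid|X_0|>u)\le\pr(Y^*_{i,\infty}>1)+i(q_{l-i}-\vartheta).
\]
Let $l\to\infty$ and then $i\to\infty$. The time-reversed series has the same $\theta(u,r)$ and the same $\vartheta$, so the argument also covers negative lags. Applying it at the level $\min(a,b)u$ gives $\AC$.

If the extremal index is $\vartheta$, monotonicity gives, for every $T>0$,
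\[
\liminf\theta(u,r)\ge\lim_{u\to\infty}\theta(u,\lfloor T/p(u)\rfloor)=(1-e^{-\vartheta T})/T.
\]
Letting $T\to0$ and using \eqref{eq:upper} proves \eqref{eq:A}.

Finally, let $X$ be strongly mixing, and put $r=\lfloor T/(Lp(u))\rfloor$. For fixed $L$,
\[
\pr(X^*_{1,\lfloor T/p(u)\rfloor}\le u)-\pr(X^*_{1,r}\le u)^L\to0,
\]
as one sees by removing gaps of length $p(u)^{-1/2}$ between the $L$ blocks. The same then holds for some $L=L(u)\to\infty$ with $r\to\infty$. Under \eqref{eq:A}, $\pr(X^*_{1,r}>u)\sim\vartheta T/L$, so the limit is $e^{-\vartheta T}$.
\end{proof}

\paragraph{Part (a).}
Sufficiency and the last assertion follow from Theorem~\ref{thm:main}. Assume \eqref{eq:all}. Fatou's lemma for $H=\ind{x^*>1}$ gives $\liminf\theta(u_n,r_n)\ge\vartheta$ for all admissible sequences. Any sequence of pairs $(u,r)$ as in \eqref{eq:A} becomes admissible if each pair is repeated for long enough. So \eqref{eq:upper} gives \eqref{eq:A}, and Lemma~\ref{lem:scales} gives $\AC$. Tail ergodicity follows from Theorem~\ref{thm:main}.

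\paragraph{Part (b).}
Let $\Pi_T$ be a Poisson process with mean measure $T\nu^*$. If $n=\lfloor T/p(u)\rfloor$, then $u/a_n\to T^{-1/\alpha}$. By homogeneity of $\nu^*$, $\cP$ implies
\begin{equation}\label{eq:PT}
\sum_{1\le t\le T/p(u)}f(X_{t,t+h}/u)\tod\Pi_T(H^f),\qquad u\to\infty,
\end{equation}
jointly for finitely many $h$ and $f\in\cC_h$. For every tangent process, $N(\mathbf 1_{(0,T]}\otimes f)$ thus has the law of $\Pi_T(H^f)$. The law of large numbers and \eqref{eq:shift} give $\overline N(f)=\nu_h(f)$. The void probabilities in $\cP$ show that the extremal index is $\nu^*(x^*>1)=\vartheta$. Now apply Lemma~\ref{lem:scales} and part (a).

\paragraph{Part (c).}
Necessity follows from the proof of (a) and Lemma~\ref{lem:scales}. For sufficiency, the lemma gives $\AC$ at all scales, and it remains to prove $\cT_h$.

Let $N^h_{v_j}\tod N$ and $0\le f\in\cC_h$. Time intervals at a positive distance correspond to index sets whose distance tends to infinity. By strong mixing, and since $N$ has no points at fixed times, $W_T=N(\mathbf 1_{(0,T]}\otimes f)$ has stationary independent increments. Thus $\overline N(f)=c:=\E W_1\le\nu_h(f)$ almost surely.

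For $\delta,M>0$,
\[
\lim_{j\to\infty}\delta^{-1}\E\Big[M\wedge\sum_{1\le t\le\delta/p(v_j)}f(X_{t,t+h}/v_j)\Big]=\delta^{-1}\E[M\wedge W_\delta]\le c.
\]
Choose $\delta_j\to0$ so slowly that $\lfloor\delta_j/p(v_j)\rfloor\to\infty$ and the upper bound $c$ still holds for the $\limsup$. Condition $\AC$ holds for these block lengths. By \eqref{eq:reverse} and \eqref{eq:cluster}, $\nu^*(H^f\wedge M)\le c$. Letting $M\to\infty$ gives $c=\nu_h(f)$. \qed

\subsection{Random thresholds}
For $x\in\R$ put
\[
Z_n(x)=\sqrt k\{\tmu(H_{s_n(x)})-\nu^*(H)\},\qquad Z_n'(x)=\{C_n(s_n(x)u)-k\}/\sqrt k.
\]

\begin{lemma}\label{lem:ghosh}
Let $H$ be monotone and $k\to\infty$. Suppose that $(Z_n(0),Z_n'(0))\tod(\G(H),\G(\cE))$, and that for every rational $x$,
\[
Z_n(x)=Z_n(0)-\alpha\nu^*(H)x+o_\pr(1),\qquad Z_n'(x)=Z_n'(0)-\alpha x+o_\pr(1).
\]
Then
\[
\sqrt k\{\hmu(H)-\nu^*(H)\}=Z_n(0)-\nu^*(H)Z_n'(0)+o_\pr(1),
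\]
and \eqref{eq:clt} holds. The same is true for disjoint blocks.
\end{lemma}
\begin{proof}
Both $Z_n$ and $Z_n'$ are monotone, so the two expansions are uniform on compact sets. Put $x_n=\sqrt k(\zeta_n-1)$. For $x\ge-\sqrt k/2$, we have $x_n\le x$ if and only if $Z_n'(x)\le0$. Hence $x_n=Z_n'(0)/\alpha+o_\pr(1)$. With probability tending to one, $\sqrt k\{\hmu(H)-\nu^*(H)\}=Z_n(x_n)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}
First keep $k$ fixed, and choose $u=u_{n,k}$ with $np(u)\to k$. Then $r_np(u)\to0$, so $\AC$ holds by Lemma~\ref{lem:scales} and the proof of Theorem~\ref{thm:all}(b).

For each $s>0$, apply Lemmas~\ref{lem:A} and~\ref{lem:B} to $H_s\in\cA$. They approximate $k\tmu(H_s)$ in $L^1$ by sums $\sum_{t\le n}f(X_{t,t+h}/u)$, where $H^f$ is arbitrarily close to $H_s$ in $L^1(\nu^*)$. The count $C_n(su)$ is approximated in the same way, by smoothing the indicator. By \eqref{eq:PT}, as $n\to\infty$,
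\[
(k\tmu(H_s),C_n(su))\tod(\Pi_k(H_s),\Pi_k(\cE_s)),
\]
jointly for countably many $s$. So the law $\Lambda_{n,k}$ of $(Z_n(x),Z_n'(x))_{x\in\mathbb Q}$ converges to a law $\Lambda_k$ on $(\R^2)^{\mathbb Q}$.

Now let $k\to\infty$, with $s=1+x/\sqrt k$. For $F\in\{H,\cE\}$, the variable $k^{-1/2}\Pi_k(F_s-F)$ has mean
\[
\sqrt k(s^{-\alpha}-1)\nu^*(F)\to-\alpha x\nu^*(F).
\]
Its variance $\nu^*((F_s-F)^2)$ tends to zero by dominated convergence, since $\sigma^2<\infty$. By the central limit theorem for compound Poisson variables, $\Lambda_k$ converges to the law of
\[
\big(\G(H)-\alpha\nu^*(H)x,\ \G(\cE)-\alpha x\big)_{x\in\mathbb Q}.
\]
Weak convergence on $(\R^2)^{\mathbb Q}$ is metrizable. Choose $\kappa_n\to\infty$ so slowly that $\max_{k\le\kappa_n}\mathrm{dist}(\Lambda_{n,k},\Lambda_k)\to0$, for both sliding and disjoint blocks. If $k_n\to\infty$ and $k_n\le\kappa_n$, the hypotheses of Lemma~\ref{lem:ghosh} hold with the thresholds $u_{n,k_n}$. \qed

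\subsection{Proof of Theorem \ref{thm:clt}}
Write $F(I)$ for $F(X_I/u)$, and let $s=s_n(x)$ with $x$ fixed. Let $Z_b=g(V_b(s))+g'(V_b(1))$, where $g,g'$ have Lipschitz constants bounded in $n$. Expanding the variance and applying $\cW$ gives
\begin{equation}\label{eq:var}
\var\Big(\sum_{b=1}^{m'}Z_b\Big)\le m\,\E Z_1^2+o(k),
\end{equation}
uniformly over $m'\le m$ and over such $g,g'$. Note that $mrp\sim k$.

\paragraph{Step 1. Second moments.}
For $c>0$, condition $\cS$ gives
\[
\nu_n^*(\cE_c^2)=\sum_{|j|<r}\Big(1-\frac{|j|}r\Big)\frac{\pr(|X_0|>cu,|X_j|>cu)}p\to c^{-\alpha}\sigma^2=\nu^*(\cE_c^2).
\]
Subtract \eqref{eq:cluster} for $(\cE_c\wedge M)^2\in\cA$. Since $\cE_c^2\ind{\cE_c>2M}\le\frac43\{\cE_c^2-(\cE_c\wedge M)^2\}$, we obtain
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\limsup_{n\to\infty}\nu_n^*(\cE_c^2\ind{\cE_c>M})=0.
\end{equation}
Let $W=aH+a'\cE$ with $a,a'\in\R$. By Lemma~\ref{lem:A} and \eqref{eq:UI}, $W$ is approximated by elements of $\cA$ in $L^2(\nu^*)$, and in $L^2(\nu_n^*)$ for large $n$. Hence $\nu_n^*(W^2)\to\nu^*(W^2)$.

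Lemma~\ref{lem:A} also gives $\nu_n^*((H_s-H)^2)\to0$. Moreover $\nu_n^*((\cE_s-\cE)^2)\to0$, because
\[
(\cE_s-\cE)^2\le M|\cE_s-\cE|+\cE_{1/2}^2\ind{\cE_{1/2}>M}
\]
and $\nu_n^*(|\cE_s-\cE|)=|p(su)/p-1|\to0$. By \eqref{eq:var},
\begin{equation}\label{eq:level}
\var\Big(\sum_{b=1}^m\{F_s(J_b)-F(J_b)\}\Big)=o(k),\qquad F\in\{H,\cE\}.
\end{equation}

\paragraph{Step 2. Disjoint blocks.}
The real and imaginary parts of $\exp(\mathrm ik^{-1/2}\sum_{j\le b}W(J_j))$ are Lipschitz functions of $V_1(1),\dots,V_b(1)$, with constant $(|a|+|a'|)/\sqrt k$. Splitting off one block at a time, we get
\[
\Big|\E e^{\mathrm i\sum_{b\le m}W(J_b)/\sqrt k}-\big(\E e^{\mathrm iW(J_1)/\sqrt k}\big)^m\Big|\le\frac{4(|a|+|a'|)^2}k\sum_{b<m}\gamma_{n,b}(1,1)\to0.
\]
So we may treat the blocks as independent. By Step 1 and $rp\to0$, we have $m\var(W(J_1))/k\to\nu^*(W^2)$. The Lindeberg condition follows from \eqref{eq:UI}, since $H$ is bounded and $k\to\infty$. Hence
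\begin{equation}\label{eq:disjoint}
k^{-1/2}\sum_{b=1}^m\big(H(J_b)-\E H(J_b),\ \cE(J_b)-\E\cE(J_b)\big)\tod(\G(H),\G(\cE)).
\end{equation}

\paragraph{Step 3. Sliding blocks.}
For $0\le i<r$ put $D_i=\sum_{b=1}^{m-1}H_s(J_b+i)$. Then
\[
k\tmu(H_s)=\frac1r\sum_{i=0}^{r-1}D_i+O(1),\qquad k\tnu(H_s)=D_0+O(1),
\]
with remainders bounded by $\|H\|$. Split $J_b$ into the set $A_b$ of its first $i$ indices and the set $B_b$ of the others. For adjacent intervals put $\Delta(I,I')=H_s(I\cup I')-H_s(I)-H_s(I')$. Since $J_b+i=B_b\cup A_{b+1}$,
\[
D_i-D_0=\sum_{b=1}^{m-1}\Delta(B_b,A_{b+1})-\sum_{b=1}^{m-1}\Delta(A_b,B_b)+H_s(A_m)-H_s(A_1).
\]
Each $\Delta(A_b,B_b)$ is a $3$-Lipschitz function of $V_b(s)$. By stationarity, the first sum has the law of the second one with $i$ replaced by $r-i$.

We claim that $\max_{0\le i\le r}\E\Delta(A_1,B_1)^2=o(rp)$. Take $\eta,G,R$ from Lemma~\ref{lem:A}. The analogue of $\Delta$ for $G$ vanishes unless both $A_1$ and $B_1$ contain an exceedance of $\eta u$. For any $l$, this event has probability at most
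\[
lp(\eta u)+r\pr(|X_0|>\eta u,X^*_{l,r}>\eta u),
\]
so its probability is $o(rp)$ uniformly in $i$, by $\AC$. Replacing $G$ by $H_s$ changes $\E|\Delta|$ by at most $(3\delta+o(1))rp$. As $\Delta$ is bounded and $\delta$ is arbitrary, the claim follows.

Now \eqref{eq:var} gives $\max_i\var(D_i-D_0)=o(k)$. By Minkowski's inequality,
\begin{equation}\label{eq:equiv}
k\var(\tmu(H_s)-\tnu(H_s))\to0.
\end{equation}
For $x=0$, this and \eqref{eq:disjoint} prove the first part of the theorem.

\paragraph{Step 4. Conclusion.}
The difference $C_n(su)-\sum_{b\le m}\cE_s(J_b)$ is nonnegative, with mean at most $rp(su)\to0$. Both $k\E\tmu(H_s)$ and $k\E\tnu(H_s)$ are within $\|H\|$ of $(n/r)\E H_s(J_1)$. Combining \eqref{eq:bias} with \eqref{eq:level}, \eqref{eq:disjoint} and \eqref{eq:equiv} verifies the hypotheses of Lemma~\ref{lem:ghosh} for both estimators. The two versions of $Z_n(0)$ differ by $o_\pr(1)$, which gives the last assertion. \qed

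\subsection{Proof of Theorem \ref{thm:assoc}}
Write $\xi_t(v)=\ind{|X_t|>v}$ and $c_j(v)=\cov(\xi_0(v),\xi_j(v))\ge0$. For fixed $j$, $c_j(v)/p(v)\to\chi(j)$ as $v\to\infty$.

\paragraph{Part (a).}
Let $v=zu$ with $z>0$ fixed. For $r\le n/2$,
\[
\sum_{j=l}^rc_j(v)\le\frac{\var(C_n(v))}n-\sum_{|j|<l}\Big(1-\frac{|j|}n\Big)c_j(v).
\]
By $\cV$, the right side divided by $p(v)$ tends to $\sum_{|j|\ge l}\chi(j)$. Since $rp\to0$, taking $z=\min(a,b)$ proves $\cS$.

Let $s=s_n(x)$ and $t=s_n(y)$, and let $F,F'$ be as in the definition of $\gamma_{n,b}(s,t)$. Put $L=\max(1,2\|H\|)$, and
\[
\Sigma=\sum_{j=1}^{br}\xi_j(su),\qquad\Sigma'=\sum_{j\in J_{b+1}}\xi_j(tu).
\]
As $H$ is a pattern functional, $F$ and $F'$ are functions of these indicators, and flipping one indicator changes them by at most $L$. Hence $L\Sigma\pm F$ and $L\Sigma'\pm F'$ are nondecreasing functions of the $|X_j|$. Their four covariances are nonnegative, and adding them in pairs gives $|\cov(F,F')|\le L^2\cov(\Sigma,\Sigma')$.

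Put $U_b=\cE_s(J_b)+\cE_t(J_b)$. All covariances between the indicators are nonnegative, so
\[
\sum_{b<m}\gamma_{n,b}(s,t)\le L^2\sum_{1\le a<b\le m}\cov(U_a,U_b)=\frac{L^2}2\Big\{\var\Big(\sum_{b=1}^mU_b\Big)-m\var(U_1)\Big\}.
\]
By $\cV$ and Minkowski's inequality,
\[
\var\Big(\sum_{b=1}^mU_b\Big)\le\var(C_n(su)+C_n(tu))\le(4\sigma^2+o(1))k.
\]
Keeping only the lags $|j|\le l$ gives $m\var(U_1)\ge(4\sum_{|j|\le l}\chi(j)-o(1))k$ for every $l$. This proves $\cW$.

The limit law of $C_n(u)$ now follows from \eqref{eq:disjoint}. Its second moment converges by $\cV$, and so does its first absolute moment, by uniform integrability.

\paragraph{Part (b).}
Let $(A,B)$ be a bounded associated pair, and let $B'$ be a copy of $B$ independent of $A$. From $(a+b-c)_+=\int\ind{a>z}\ind{b>c-z}\,dz$ we get $\E(A+B-c)_+\ge\E(A+B'-c)_+$ for all $c$. By induction, the mean absolute deviation of a sum of associated variables is at least that of the sum of independent copies.

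Fix $v$, and apply this to the exceedance counts in consecutive blocks of a fixed length $l$. The central limit theorem and Fatou's lemma give
\[
\liminf_{n\to\infty}\frac{\E|C_n(v)-np(v)|}{\sqrt{np(v)}}\ge\sqrt{\frac2\pi}\Big(\frac{\var(C_l(v))}{lp(v)}\Big)^{1/2}.
\]
As $l\to\infty$, the right side tends to $\sqrt{2/\pi}\,\sigma(v)$, where $\sigma^2(v)=\sum_{j\in\Z}c_j(v)/p(v)\in[0,\infty]$.

Suppose that $\sigma(v_j)>\sigma+\delta$ along some $v_j\to\infty$, with $\delta>0$. Letting $u_n$ run through the $v_j$ slowly enough would contradict the hypothesis. Hence $\limsup_{v\to\infty}\sigma(v)\le\sigma$. Finally, for $l<n$,
\[
\sum_{|j|\le l}\Big(1-\frac{|j|}n\Big)\frac{c_j(v)}{p(v)}\le\frac{\var(C_n(v))}{np(v)}\le\sigma^2(v),
\]
and $\cV$ follows. \qed

\subsection{Proof of Proposition \ref{prop:W}}
We show that $\gamma_{n,b}(s,t)=o(rp)$, uniformly in $b$ and in $s,t\in[1/2,2]$. We may assume that $F$ and $F'$ vanish at zero. Omitting $s$ and $t$, write $F=\sum_{a\le b}F_a$, where
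\[
F_a=F(V_1,\dots,V_a,0,\dots,0)-F(V_1,\dots,V_{a-1},0,\dots,0).
\]
Then $F_a$ depends only on $\{X_j,j\le ar\}$. Also $|F_a|\le\|V_a\|\le\cst\,r$ and $|F'|\le\|V_{b+1}\|\le\cst\,r$.

\paragraph{Distant blocks.}
In case (a), the covariance inequality for strong mixing gives
\[
\sum_{a<b}|\cov(F_a,F')|\le\cst\,r^2\sum_{i\ge1}\mathfrak a_{ir}=o(rp).
\]
In case (b), let $F''$ be $F'$ computed after resampling the innovations up to time $ar$. Then
\[
|\cov(F_a,F')|=|\E F_a(F'-F'')|\le\cst\,r\sum_{j\in J_{b-a+1}}\delta_j.
\]
The sum over $a<b$ is at most $\cst\,r\sum_{j>r}\delta_j=o(rp)$.

\paragraph{Adjacent blocks.}
For small $\rho>0$ we have $\|V_a\|\le\cst\,\cE_\rho(J_a)+Q(J_a)$. Here $Q=0$ if $H\in\cA$, and $Q(x)=\ind{2L_K\sum_j|x_j|\ind{|x_j|\le\rho}>1}$ if $H\in\cB$. Fixing one such $\rho$ shows that $\E\|V_a\|=O(rp)$ and $\E\|V_a\|^2=O(rp)$. By the Cauchy--Schwarz inequality, for every small $\rho$,
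\[
|\cov(F_b,F')|\le\cst\,\E[\cE_\rho(J_1)\cE_\rho(J_2)]+\cst\,rp\,\nu_n^*(Q)^{1/2}+O(r^2p^2),
\]
with constants that do not depend on $\rho$. The first expectation is at most
\[
\sum_{j=1}^{2r}\min(j,r)\,\pr(|X_0|>\rho u,|X_j|>\rho u).
\]
The lags $j\le r$ contribute $o(rp)$, by $\cS$. The other lags contribute at most $r^2p(\rho u)^2+r^2\mathfrak a_r$ in case (a), and at most $r^2p(\rho u)^2+r\sum_{j>r}\delta_j$ in case (b). Both bounds are $o(rp)$. Finally, $\limsup_n\nu_n^*(Q)\to0$ as $\rho\to0$, by $\AN$. \qed

\end{document}
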